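# The Beilinson–Gaitsgory corollary of the b-function lemma, by counting lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beilinson and Gaitsgory identified the fibres of a $D[s]$-lattice in $j_*(Mf^s)$ with $j_*$ for $s\ll0$ and with $j_!$ for $s\gg0$. Their proof develops derived duality for $D$-modules over a ring of parameters. We replace this by a length count: the map from $j_!$ to the fibre is surjective, and its source and target have the same length. The proof uses only textbook facts and gives explicit thresholds.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a smooth variety over an algebraically closed field $k$ of characteristic $0$. Let $f$ be a function on $X$, let $j:U=\{f\ne0\}\hookrightarrow X$, and let $M$ be a holonomic left $D_U$-module. Consider the $D_X[s]$-module $E=j_*(M[s]f^s)$, on which vector fields act by
$$\xi(mf^s)=\bigl(\xi m+s\,\xi(f)f^{-1}m\bigr)f^s .$$
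For $\lambda\in k$, the same formula with $s=\lambda$ defines a holonomic $D_U$-module $Mf^\lambda$.

A *lattice* is a finitely generated $D_X[s]$-submodule $N\subset E$ with $N|_U=E|_U$. Write $N_\lambda=N/(s-\lambda)N$, and similarly for other $k[s]$-modules. There are canonical maps
$$j_!(Mf^\lambda)\xrightarrow{\ \alpha_\lambda\ }N_\lambda\xrightarrow{\ \beta_\lambda\ }E_\lambda=j_*(Mf^\lambda),$$
characterized by being the identity on $U$.

**Theorem 1** (Beilinson–Gaitsgory [BG, Theorem 1]). *There is a finite union $\Lambda\subset k$ of cosets of $\mathbb Z$ such that, for every lattice $N$:*

1. *If $\lambda\notin\Lambda$, then $\alpha_\lambda$ and $\beta_\lambda$ are isomorphisms. In particular, $N_\lambda\simeq j_{!*}(Mf^\lambda)$.*
2. *If $\lambda\in\Lambda$ and $\lambda\ll0$, then $\beta_\lambda$ is an isomorphism.*
3. *If $\lambda\in\Lambda$ and $\lambda\gg0$, then $\alpha_\lambda$ is an isomorphism.*

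Here $\lambda\gg0$ means $\lambda=\lambda_0+n$, with $\lambda_0$ fixed and the integer $n$ sufficiently large. The meaning of $\lambda\ll0$ is analogous.

### 1.2. Previous proofs

The circle of ideas goes back to Beilinson and Bernstein; see [BB, §4.2] and Ginzburg [G, §§3.6–3.8]. The assertions about $\beta_\lambda$ follow at once from Bernstein's functional equation. The difficulty lies in $\alpha_\lambda$.

To treat it, [BG, §§3.4–3.8] introduces duality on the derived categories of $D_X\otimes A$-modules for $A=k[s]$, $k[s]_{(s-\lambda)}$ and $k(s)$, together with biduality and derived base change. It shows that the dual of a localized lattice lies in degree zero and is again a lattice. It then dualizes the assertions about $\beta_\lambda$. The later treatments I know, which extend the result to several functions, also use duality over a parameter space [WZ, §5], [W1, §2], [W2, §5].

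### 1.3. What is new

The contribution is the proof for $\alpha_\lambda$. No lattice is dualized, and no derived category, Ext module or base change theorem appears.

For $\lambda\gg0$, the map $\alpha_\lambda$ is surjective and its target has the length of $j_*(Mf^\lambda)$. So $j_!$ of any holonomic module is at least as long as $j_*$. By the definition of $j_!$, the same inequality for the dual module is the opposite inequality. The lengths are therefore equal, and $\alpha_\lambda$ is an isomorphism.

I have not found this argument in the literature, although several ingredients are known.

- Step 1 below and the holonomicity argument in Step 2 are as in [BG].
- The length computation in Step 2 is the classical Brauer–Nesbitt argument. Oaku [O] proves this invariance of length for cyclic modules over the Weyl algebra.
- The equality of the lengths of $j_!M$ and $j_*M$ is a familiar consequence of the theory of nearby cycles. Here it comes directly from the symmetry just described.

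All of these are proved below. Section 2 contains the entire proof of Theorem 1. Sections 3 and 4 are optional complements: the first recovers the refinements in [BG, Theorems 2 and 3], and the second removes the holonomicity assumption when a b-function exists.

### 1.4. Facts used

We use the following textbook facts [B1], [B2], [HTT, §§2.6, 3.1, 3.2].

**(F1)** Holonomic modules are closed under submodules, quotients and extensions. They have finite length, denoted $\ell$. The functor $j_*$ preserves holonomicity.

**(F2)** Ordinary duality $\mathbb D$ is an exact contravariant involution on holonomic modules, and it commutes with restriction to open sets. Hence it preserves length. The functor $j_!$ is defined as $\mathbb Dj_*\mathbb D$, and is left adjoint to restriction on holonomic modules.

**(F3)** (Bernstein's functional equation.) If $X$ is affine and $m$ is a section of $M$, then $b(s)\,mf^s\in D_X[s]\cdot mf^{s+1}$ for some nonzero $b\in k[s]$.

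Recall that (F3) is just (F1) over the field $k(s)$. The descending chain of submodules generated by $mf^{s+a}$, $a=0,1,2,\dots$, stabilizes; one then shifts $s$ and clears denominators.

## 2. Proof of Theorem 1

### 2.1. Setup

The maps $\alpha_\lambda,\beta_\lambda$ commute with restriction to open subsets of $X$. We may therefore take a finite affine cover and use the union of the resulting sets $\Lambda$. So assume $X$ is affine, put $D=\Gamma(X,D_X)$, and identify sheaves with their global sections.

Choose generators $m_1,\dots,m_r$ of $M$ over $D_U$, and define the decreasing chain
$$L^a=\sum_i D[s]\cdot m_if^{s+a}\subset E\qquad(a\in\mathbb Z).$$
The $m_if^s$ generate $E$ over $D_U[s]$, because $(\xi m)f^s=(\xi-s\,\xi(f)f^{-1})(mf^s)$. Also $D_U=\bigcup_a Df^{-a}$. Hence each $L^a$ is a lattice and $E=\bigcup_aL^a$.

By (F3), applied to each $m_i$, there is a nonzero $b\in k[s]$ with $bL^0\subset L^1$. The shift $t:g(s)mf^s\mapsto g(s+1)mf^{s+1}$ is a $D$-linear automorphism of $E$ that carries $L^a$ onto $L^{a+1}$. Thus
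$$b(s+a)\,L^a\subset L^{a+1}\qquad\text{for all }a\in\mathbb Z.\tag{1}$$

Let $N$ be a lattice. Since $N[f^{-1}]=E$ and $N$ is finitely generated, there are integers $c\ge d$ with
$$L^c\subset N\subset L^d.\tag{2}$$
We prove the following explicit statement.

**Theorem 2.** *Let $b,c,d$ satisfy (1) and (2), and let $\lambda\in k$.*

- $(*)$ *If $b(\lambda+a)\ne0$ for all integers $a<c$, then $\beta_\lambda$ is an isomorphism.*
- $(!)$ *If $b(\lambda+a)\ne0$ for all integers $a\ge d$, then $\alpha_\lambda$ is an isomorphism.*

Theorem 1 follows with $\Lambda=\{\text{roots of }b\}+\mathbb Z$, which is independent of $N$. Indeed, both hypotheses hold for $\lambda\notin\Lambda$, the first holds for $\lambda\ll0$, and the second holds for $\lambda\gg0$. The module $j_{!*}(Mf^\lambda)$ is by definition the image of $\beta_\lambda\alpha_\lambda$.

### 2.2. Proof of Theorem 2

Put $\pi=s-\lambda$, and let a bar denote localization at the prime ideal $(\pi)\subset k[s]$. Localization does not change the fibre at $\lambda$. The polynomial $b(s+a)$ becomes a unit times a power of $\pi$, and it becomes a unit if $b(\lambda+a)\ne0$. So (1) gives
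$$\bar L^a=\bar L^{a+1}\qquad\text{whenever }b(\lambda+a)\neq0.\tag{3}$$

**Step 1. Proof of $(*)$.** Under its hypothesis, (3) gives $\bar E=\bigcup_a\bar L^a=\bar L^c\subset\bar N$. Hence $\bar N=\bar E$, and $\beta_\lambda$ is an isomorphism.

**Step 2. For every $\lambda$, the module $N_\lambda$ is holonomic and $\ell(N_\lambda)=\ell(j_*(Mf^\lambda))$.**

Since $b$ has finitely many roots, (3) gives $\bar E=\bar L^a$ for some $a\le c$. By (1) and (2), a power of $\pi$ therefore kills $Q=\bar E/\bar N$. Each $\pi^iQ/\pi^{i+1}Q$ is a quotient of the holonomic module $E_\lambda=j_*(Mf^\lambda)$, so $Q$ is a holonomic $D$-module. As $\pi$ is injective on $\bar E$, the snake lemma gives an exact sequence
$$0\to\ker(\pi|_Q)\to N_\lambda\to E_\lambda\to\operatorname{coker}(\pi|_Q)\to0 .$$
The kernel and cokernel of an endomorphism of a module of finite length have equal length. This proves the claim. In particular, the adjunction in (F2) does define $\alpha_\lambda$.

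**Step 3. Under the hypothesis of $(!)$, the map $\alpha_\lambda$ is surjective.**

For every $a\ge c$, (2) and (3) give $\bar L^a\subset\bar N\subset\bar L^d=\bar L^a$. So, for every $a\ge c$, the classes of the elements
$$m_if^{s+a}=f^{a-c}\cdot m_if^{s+c}\qquad(1\le i\le r)$$
generate $N_\lambda$ over $D$. The cokernel of $\alpha_\lambda$ vanishes on $U$, so each of its elements is killed by a power of $f$. For large $a$, these generators therefore all vanish in the cokernel. Hence the cokernel is zero.

**Step 4. Proof of $(!)$.**

First apply Steps 2 and 3 in the special case $\lambda=0$, $N=L^a$, $c=d=a$, where $a$ exceeds every integer root of $b$. We obtain
$$\ell(j_!M)\ge\ell(j_*M).$$
This is now proved for every holonomic module on $U$, so it applies to $\mathbb DM$. Since $\mathbb D$ preserves length and interchanges $j_!$ and $j_*$,
$$\ell(j_*M)=\ell(j_!\mathbb DM)\ge\ell(j_*\mathbb DM)=\ell(j_!M).$$
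Thus $j_!$ and $j_*$ of any holonomic module have the same length.

Now let $N$ and $\lambda$ be as in $(!)$. This equality for $Mf^\lambda$, together with Step 2, gives
$$\ell(j_!(Mf^\lambda))=\ell(j_*(Mf^\lambda))=\ell(N_\lambda).$$
By Step 3, $\alpha_\lambda$ is a surjection between modules of the same finite length. It is therefore an isomorphism. This proves Theorems 2 and 1. ∎

**Example.** Take $X=\mathbb A^1$, $f=x$, $M=\mathcal O_U$ and $N=D[s]x^s$, so that $b=s+1$ and $c=d=0$. For an integer $\lambda$, Theorem 2 gives $N_\lambda\simeq j_*\mathcal O_U$ if $\lambda<0$, and $N_\lambda\simeq j_!\mathcal O_U$ if $\lambda\ge0$. Since $j_!\mathcal O_U\to j_*\mathcal O_U$ is not an isomorphism, both thresholds are sharp.

## 3. Complement: the refinements in [BG]

In [BG], Theorem 1 is deduced from finer statements about localizations, namely Theorems 2 and 3 there. These also follow from our argument. They are local, so we keep $X$ affine.

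Write $N_{(\lambda)}$ for the localization at $(s-\lambda)$. Call a submodule of $E$ or $E_{(\lambda)}$ *full* if it becomes the whole module when $f$ is inverted. It need not be finitely generated.

**Corollary 3.**

(a) *The $D[s]_{(\lambda)}$-module $E_{(\lambda)}$ is finitely generated and has a smallest full submodule $E^{\min}_{(\lambda)}$. The quotient $E_{(\lambda)}/E^{\min}_{(\lambda)}$ is killed by a power of $s-\lambda$, and is zero for $\lambda\notin\Lambda$. The canonical map $j_!(Mf^\lambda)\to E^{\min}_{(\lambda)}/(s-\lambda)$ is an isomorphism.*

(b) *Let $N\subset E$ be full. Then $N_{(\lambda)}=E_{(\lambda)}$ for $\lambda\notin\Lambda$ and for $\lambda\ll0$ in $\Lambda$. Moreover, $N$ is finitely generated if and only if $N_{(\lambda)}=E^{\min}_{(\lambda)}$ for all $\lambda\gg0$ in $\Lambda$.*

*Proof.* (a) By (3), the chain $L^a_{(\lambda)}$ equals $E_{(\lambda)}$ for $a\ll0$ and is constant for $a\gg0$. Call the latter value $E^{\min}_{(\lambda)}$. Any full submodule contains all the $m_if^{s+a}$ for large $a$, so it contains $E^{\min}_{(\lambda)}$. If $\lambda\notin\Lambda$, the whole chain is constant. The remaining claims follow from the proof of Step 2 and from $(!)$, applied to $L^a$ with $a\gg0$.

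(b) The module $N$ contains some $L^c$, which is all that Step 1 uses. This gives the first claim. If $N$ is finitely generated, the first line of Step 3 gives $N_{(\lambda)}=E^{\min}_{(\lambda)}$ for $\lambda\gg0$.

Conversely, assume this equality for $\lambda\gg0$. Then $N$ and $L^c$ have the same localization at all but finitely many $\lambda\in k$. At each remaining $\lambda$, the module $N_{(\lambda)}$ is finitely generated, by (a) and because $D[s]_{(\lambda)}$ is noetherian. Adjoining finitely many elements of $N$ to $L^c$ thus gives a submodule that agrees with $N$ at every maximal ideal of $k[s]$. That submodule equals $N$. ∎

## 4. Complement: dispensing with holonomicity

Step 4 uses ordinary holonomic duality, through the definition of $j_!$. One can instead check the universal property of $j_!$ directly. This gives a more general statement, whose proof uses neither duality nor finite length.

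The idea is modelled on Deligne's extension by zero of a coherent sheaf as a pro-object [De]. Compare also the construction of dual localization from the $V$-filtration in [SS, Chapter 11].

**Theorem 4.** *Let $X$ be affine and let $M$ be any finitely generated $D_U$-module such that $bL^0\subset L^1$ for some nonzero $b\in k[s]$. Let $N$ and $\lambda$ satisfy the hypothesis of $(!)$. Then, for every $D$-module $P$, restriction to $U$ is a bijection*
$$\operatorname{Hom}_D(N_\lambda,P)\longrightarrow\operatorname{Hom}_{D_U}(Mf^\lambda,P[f^{-1}]).$$

*Proof.* Formulas (1)–(3) still hold. As in Step 3, $N_\lambda=(L^n)_\lambda$ for all $n\ge c$, and $N_\lambda$ has no nonzero quotient that vanishes on $U$. The latter fact gives injectivity.

Since $D[s]$ is noetherian, the relations among the $m_if^s$ are generated by finitely many relations $\sum_iR_i(s)\cdot m_if^s=0$. Let $e_{i,n}\in N_\lambda$ be the class of $m_if^{s+n}$. Apply $t^n$ and set $s=\lambda$. For each $n\ge c$, this presents $N_\lambda$ by the generators $e_{i,n}$ and the corresponding finitely many relations
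$$\sum_iR_i(\lambda+n)\,e_{i,n}=0 .$$

Given $\varphi:Mf^\lambda\to P[f^{-1}]$, write $\varphi(m_if^\lambda)=p_i/f^h$ with $p_i\in P$ and $h\ge\max(c,0)$. It suffices to show that $e_{i,n}\mapsto f^{n-h}p_i$ respects each relation for all large $n$, since the resulting map then restricts to $\varphi$.

Fix a relation, and let $q$ bound the orders of its operators $R_i$. By the Leibniz rule,
$$\sum_iR_i(\lambda+n)\,f^{n-h}p_i=f^{n-h-q}\,v(n)\qquad(n\ge h+q),$$
where $v$ is a polynomial in $n$ with coefficients in $P$. The left side maps to $\varphi(0)=0$ in $P[f^{-1}]$. Hence each of these values $v(n)$ is killed by a power of $f$. They span a finite-dimensional vector space, so a single power of $f$ kills them all. The right side therefore vanishes for large $n$. ∎

For holonomic $M$, the module $N_\lambda$ is holonomic by Step 2, and Theorem 4 says that it has the universal property of $j_!(Mf^\lambda)$. This is a second proof of $(!)$.

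## References

[B1] J. Bernstein, *The analytic continuation of generalized functions with respect to a parameter*, Funct. Anal. Appl. 6 (1972), 273–285.

[B2] J. Bernstein, *Algebraic theory of D-modules*, lecture notes.

[BB] A. Beilinson and J. Bernstein, *A proof of Jantzen conjectures*, Adv. Soviet Math. 16, Part 1 (1993), 1–50.

[BG] A. Beilinson and D. Gaitsgory, *A corollary of the b-function lemma*, arXiv:0810.1504.

[De] P. Deligne, *Cohomologie à support propre et construction du foncteur $f^!$*, appendix to R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.

[G] V. Ginzburg, *Characteristic varieties and vanishing cycles*, Invent. Math. 84 (1986), 327–402.

[HTT] R. Hotta, K. Takeuchi and T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Progr. Math. 236, Birkhäuser, 2008.

[O] T. Oaku, *Localization, local cohomology, and the b-function of a D-module with respect to a polynomial*, arXiv:1609.04676.

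[SS] C. Sabbah and C. Schnell, *The MHM Project*, online manuscript.

[W1] L. Wu, *Riemann–Hilbert correspondence for Alexander complexes*, arXiv:2104.06941.

[W2] L. Wu, *Generalized nearby cycles via relative and logarithmic D-modules*, arXiv:2602.05314.

[WZ] L. Wu and P. Zhou, *Log D-modules and index theorems*, arXiv:1904.09276.
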